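\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[A short proof of the annular central limit theorem]
{A short proof of the central limit theorem for annular zero counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu and Guo proved that the numbers of zeros of the Szeg\H{o} Gaussian
analytic function near the two boundary circles of an annulus are
asymptotically normal and independent. We give a short proof of their
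theorem, including the asymptotics of the means and variances. Gaussian
regression expresses the covariance of two winding numbers as the integral
of a single quotient, which is bounded by the Cauchy--Schwarz inequality.
One algebraic identity then compares the annulus with the disk and gives an
error of the optimal order. No logarithmic covariances, radial derivatives
or correlation-gap asymptotics are needed. The same formula gives short
proofs of their two other theorems, on the sharp comparison constant and
on thinning annuli.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<q<1$, and let $\xi_n$, $n\in\Z$, be independent complex random
variables with density $\pi^{-1}e^{-|z|^2}$. The series
\[
 F(z)=F_q(z)=\sum_{n\in\Z}c_n\xi_nz^n,\qquad c_n=(1+q^{2n+1})^{-1/2},
\]
is almost surely analytic in $q<|z|<1$, and its covariance is the Szeg\H{o}
kernel of this annulus. Katori and Shirai \cite{KS} computed the correlation
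functions of its zeros. They asked whether the counts near the two boundary
circles obey a simultaneous central limit theorem, extending the theorem of
Peres and Vir\'ag \cite{PV} for the disk. Zhu and Guo
\cite[Theorem~1.1]{ZG} showed that they do. Our purpose is to give a
simpler proof of that result.

We write $Z_f(B)$ for the number of zeros of $f$ in $B$, counted with
multiplicity, and put
\[
 m(r)=\frac{r^2}{1-r^2},\qquad v(r)=\frac{r^2}{1-r^4}.
\]

\begin{theorem}[Zhu--Guo]\label{thm:joint}
For $q<s<\sqrt q<t<1$, let $N_-(s)=Z_F\{s<|z|<\sqrt q\}$ and
$N_+(t)=Z_F\{\sqrt q<|z|<t\}$. As $s\downarrow q$ and $t\uparrow1$ at
arbitrary relative rates,
\[
 \left(\frac{N_-(s)-m(q/s)}{\sqrt{v(q/s)}},\
       \frac{N_+(t)-m(t)}{\sqrt{v(t)}}\right)
 \Longrightarrow\mathcal N(0,I_2),
\]
and
\begin{align*}
 \E N_-(s)&=m(q/s)+O_q(1),&\Var N_-(s)&\sim v(q/s),\\
 \E N_+(t)&=m(t)+O_q(1),&\Var N_+(t)&\sim v(t).
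\end{align*}
The limit is unchanged if the counts are standardized by their exact means
and variances.
\end{theorem}

As in \cite{ZG}, we compare $F$ with the independent power series
\[
 G_+(z)=\sum_{n\ge0}\xi_nz^n,\qquad G_-(z)=\sum_{n\ge0}\xi_{-n-1}z^n.
\]
Let $W_f(r)$ be the winding number of $\theta\mapsto f(re^{i\theta})$ about
the origin. Then $M_\pm(r)=W_{G_\pm}(r)$ counts the zeros of $G_\pm$ in
$|z|<r$. The estimate behind Theorem~\ref{thm:joint} is
\begin{equation}\label{eq:goal}
 \Var\bigl(W_F(r)-M_+(r)\bigr)=O_q(\delta^{-1/2}),\qquad\delta=1-r^2.
\end{equation}
A few further lines identify the constant, which recovers
\cite[Theorem~1.2]{ZG}.

\begin{theorem}[Zhu--Guo]\label{thm:sharp}
Let $\beta_q=\sum_{n\in\Z}(c_n-\mathbf1_{n\ge0})^2$. As
$\delta=1-r^2\downarrow0$,
\[
 \Var W_F(r)=v(r)+O_q(1),\qquad
 \Cov(W_F(r),M_+(r))-v(r)\sim-\tfrac12\sqrt{\beta_q/\delta}.
\]
Hence $\Var(W_F(r)-M_+(r))\sim\sqrt{\beta_q/\delta}$.
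\end{theorem}

The method also recovers \cite[Theorem~1.3]{ZG}, in which $q=e^{-h}$ and
$h\downarrow0$. Fix finitely many intervals $I_i=(d_i,e_i)$ with
$0<d_i<e_i<1$, not necessarily disjoint or distinct. Let $N_{i,h}$ be the
number of zeros of $F_{e^{-h}}$ in $e^{-he_i}<|z|<e^{-hd_i}$. For $k\in\R$,
let $\nu_k$ be the probability measure on $(0,1)$ with density proportional
to $e^{-2ky}$.

\begin{theorem}[Zhu--Guo]\label{thm:thin}
The integrals
\[
 \Sigma_{ij}=\int_\R\{\nu_k(I_i\cap I_j)-\nu_k(I_i)\nu_k(I_j)\}\,dk
\]
converge and form a positive semidefinite matrix. As $h\downarrow0$,
\begin{gather*}
 h\Cov(N_{i,h},N_{j,h})\to\Sigma_{ij},\qquad
 \sqrt h\,(N_{i,h}-\E N_{i,h})_i\Longrightarrow\mathcal N(0,\Sigma),\\
 \E N_{i,h}=\frac\pi{2h}(\cot\pi d_i-\cot\pi e_i)+O(h^{-1}e^{-\pi^2/h}).
\end{gather*}
A real vector $(\gamma_i)$ lies in the kernel of $\Sigma$ if and only if
$\sum_i\gamma_i\mathbf1_{I_i}=0$ almost everywhere. Moreover,
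$\Sigma_{ii}>0$, and $\Sigma_{ij}<0$ when $I_i\cap I_j=\varnothing$.
\end{theorem}

Zhu and Guo start from the dilogarithmic covariance of $\log|F|$. They
differentiate circular averages in $L^2$, differentiate twice under a
singular integral, and bound the resulting two terms by means of correlation
gaps that are uniform up to the boundary. We replace this whole part of
their argument. From \cite{ZG} we keep the coupling, the splitting of the
kernels into a pole and a regular part, and the final reduction to
\cite{PV}. The angular scale $\delta^{3/2}$ and the Poisson summation at
half-integer frequencies also appear there.

Our tools have earlier sources as well. The identity in
Lemma~\ref{lem:ratio} is stated by Buckley and Feldheim
\cite[Lemma~3.1(b)]{BF}, who extend an exercise of Kahane \cite{Kahane}.
For a single Taylor series, the formula of Proposition~\ref{prop:cov} is the
variance formula of \cite[p.~195]{Kahane}, in the form used by Kiro and
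Nishry \cite[Section~2.1]{KN}. Their Theorem~1.2 is the integrated form of
our pointwise bound in that case. Buckley \cite{Buckley} studies hyperbolic
zero counts through a similar one-dimensional integral. For thinning annuli
we approximate by finitely dependent processes, a method used by Cuzick
\cite{Cuzick} and in \cite{BF}. We quote two limit theorems: that of
\cite{PV} and, for Theorem~\ref{thm:thin} only, the classical one for
$m$-dependent sequences.

\subsection*{Outline of the proofs}

The integral $(2\pi i)^{-1}\oint f'/f$ is already real. Two such integrals
can therefore be multiplied without taking real parts or conjugates. The
expectation of the unconjugated product of two logarithmic derivatives is a
rational function of the covariances. This leads to the formula
\[
 \Cov(W_f(r),W_g(r))=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi\,d\theta,\qquad
 \Phi=\frac{A\overline B}{1-|\rho|^2},
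\]
where $\rho$ is the correlation of $f(re^{i\theta})$ and $g(r)$, and $A,B$
are linear in $\rho$ and $\rho'$. By Cauchy--Schwarz,
$\Phi=O(\delta^{-2})$, however small the denominator may be. When we
subtract the disk integrand $\Phi_0$, this bound lets us divide by the
explicit disk denominator alone. We find
\[
 |\Phi-\Phi_0|\le C\min\{\delta^{-2},(\delta+|\theta|)/\theta^2\},
\]
and integration gives \eqref{eq:goal}.

Section~\ref{sec:cov} proves the covariance formula, and
Section~\ref{sec:joint} completes the proof of Theorem~\ref{thm:joint}.
The remaining sections are not needed for that theorem.
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and
Section~\ref{sec:thin} proves Theorem~\ref{thm:thin}.

\section{Winding numbers of Gaussian loops}\label{sec:cov}

\subsection{A product of two ratios}

In this section a Gaussian variable is an element of the closed complex
linear span of the $\xi_n$ in $L^2$. Any two such variables satisfy
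$\E UV=0$, and orthogonal families of them are independent.

\begin{lemma}\label{lem:ratio}
Let $X,Y,U,V$ be Gaussian variables with $\E|X|^2=\E|Y|^2=1$ and
$\E U\overline X=\E V\overline Y=0$. Put $\rho=\E X\overline Y$, and suppose
that $\tau=1-|\rho|^2>0$. Then
\begin{equation}\label{eq:ratio}
 \E\frac{UV}{XY}=\frac{\E[U\overline Y]\,\E[V\overline X]}{\tau},\qquad
 \left|\E\frac{UV}{XY}\right|\le\|U\|_2\|V\|_2.
\end{equation}
The expectation converges absolutely: for an absolute constant $C$,
\begin{equation}\label{eq:abs}
 \E\left|\frac{UV}{XY}\right|\le C\tau^{-1/4}\|U\|_2\|V\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_1=Y-\overline\rho X$ and $X_1=X-\rho Y$. Both have variance $\tau$.
The first is independent of $X$, and the second is independent of $Y$.

Given $X$, the density of $Y$ is at most $1/(\pi\tau)$. Splitting at
$|Y|=\sqrt\tau$ gives $\E[\,|Y|^{-3/5}\mid X]\le C\tau^{-3/10}$, and the same
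holds with $X$ and $Y$ exchanged. Since $\E|X|^{-9/5}<\infty$ and
\[
 |XY|^{-6/5}\le|X|^{-9/5}|Y|^{-3/5}+|X|^{-3/5}|Y|^{-9/5},
\]
we get $\|1/(XY)\|_{6/5}\le C\tau^{-1/4}$. Also
$\|UV\|_6\le C\|U\|_2\|V\|_2$, so H\"older's inequality gives
\eqref{eq:abs}.

The projections of $U$ and $V$ onto the span of $X,Y$ are
$\tau^{-1}\E[U\overline Y]\,Y_1$ and $\tau^{-1}\E[V\overline X]\,X_1$. The
two residuals are centered and independent of $(X,Y)$, and their product has
mean zero. Thus
\[
 \E[UV\mid X,Y]=\tau^{-2}\,\E[U\overline Y]\,\E[V\overline X]\,X_1Y_1.
\]
Expanding the product gives
\[
 \frac{X_1Y_1}{XY}=\tau-\rho\,\frac{Y_1}X-\overline\rho\,\frac{X_1}Y.
\]
The last two terms have mean zero by independence, which proves the identity
in \eqref{eq:ratio}. The inequality follows from
$|\E U\overline Y|=|\E U\overline{Y_1}|\le\sqrt\tau\,\|U\|_2$ and the
corresponding bound for $V$.
\end{proof}

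\subsection{The covariance formula}

Call a real sequence $a=(a_n)_{n\in\Z}$ \emph{admissible} if $\sum a_n^2=1$,
$\sum|na_n|<\infty$ and $a_0a_1\ne0$. Define
\[
 X_a(\theta)=\sum_na_n\xi_ne^{in\theta},\qquad
 \mu_a=\sum_nna_n^2,\qquad\sigma_a^2=\sum_n(n-\mu_a)^2a_n^2.
\]
The loop $X_a$ is almost surely $C^1$. It almost surely avoids the origin,
because $\int_{-\pi}^\pi|X_a|^{-1}d\theta$ has finite expectation and a zero
would make this integral infinite. Let $W(a)$ be its winding number. We
write $D=-i\,d/d\theta$.

\begin{proposition}\label{prop:cov}
For admissible $a$ and $b$, put $\rho(\theta)=\sum_na_nb_ne^{in\theta}$ and
\begin{equation}\label{eq:Phi}
 A=D\rho-\mu_a\rho,\qquad B=D\rho-\mu_b\rho,\qquad
 \Phi=\frac{A\overline B}{1-|\rho|^2}.
\end{equation}
Then $\int_{-\pi}^\pi|X_a'/X_a|\,d\theta\in L^2$, $\E W(a)=\mu_a$, and
\[
 \Cov(W(a),W(b))=\frac1{2\pi}\int_{-\pi}^\pi\Phi\,d\theta,\qquad
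 |\Phi(\theta)|\le\sigma_a\sigma_b\quad(0<|\theta|<\pi).
\]
\end{proposition}

\begin{proof}
Let $U_a=DX_a-\mu_aX_a$, so that
\begin{equation}\label{eq:W}
 W(a)-\mu_a=\frac1{2\pi}\int_{-\pi}^\pi\frac{U_a}{X_a}\,d\theta.
\end{equation}
For each $\theta$, the variable $U_a(\theta)$ has variance $\sigma_a^2$ and
is orthogonal to $X_a(\theta)$, hence independent of it. Therefore
\eqref{eq:W} has mean zero.

Take $(X,U)=(X_a,U_a)(\phi+\theta)$ and $(Y,V)=(X_b,U_b)(\phi)$. Then
\[
 \E X\overline Y=\rho(\theta),\qquad\E U\overline Y=A(\theta),\qquad
 \E V\overline X=\overline{B(\theta)}.
\]
One term of Lagrange's identity gives
\[
 1-|\rho(\theta)|^2\ge|a_0b_1-a_1b_0e^{i\theta}|^2\ge a_1^2b_0^2\sin^2\theta.
\]
By \eqref{eq:abs}, $\E|UV/(XY)|\le C_{a,b}|\sin\theta|^{-1/2}$, which is
integrable in $(\theta,\phi)$. With $a=b$ this proves the $L^2$ assertion.
In general it allows us to multiply \eqref{eq:W} by the same identity for
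$b$ and to apply Fubini's theorem. Both remaining assertions now follow from
\eqref{eq:ratio}.
\end{proof}

\section{The boundary limit in a fixed annulus}\label{sec:joint}

\subsection{The disk counts}

Peres and Vir\'ag \cite[Theorem~2(i) and Corollary~3(iii)]{PV} show that
$M_\pm(r)$ is distributed as a sum of independent Bernoulli variables with
means $r^{2k}$, $k\ge1$, and consequently that
\begin{equation}\label{eq:PV}
 \E M_\pm(r)=m(r),\quad\Var M_\pm(r)=v(r),\quad
 \frac{M_\pm(r)-m(r)}{\sqrt{v(r)}}\Longrightarrow\mathcal N(0,1)
 \quad(r\uparrow1).
\end{equation}

\subsection{Comparison of the integrands}

In this section and the next, $\sqrt q\le r<1$ and $|\theta|\le\pi$, and
constants depend only on $q$. Write $G=G_+$ and
\[
 \delta=1-r^2,\qquad w=r^2e^{i\theta},\qquad\ell=|1-w|.
\]
Since $\ell^2=\delta^2+4r^2\sin^2(\theta/2)$, we have $\delta\le\ell\le2$
and $\ell\asymp\delta+|\theta|$.

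\begin{proposition}\label{prop:compare}
We have $\E W_F(r)=m(r)+O(1)$ and $\Var(W_F(r)-M_+(r))=O(\delta^{-1/2})$.
\end{proposition}

\begin{proof}
Let $f,g\in\{F,G\}$, with weights $F_n=c_n$ and $G_n=\mathbf1_{n\ge0}$.
Since $f_ng_n=\mathbf1_{n\ge0}+O(q^{2|n|})$,
\begin{equation}\label{eq:K}
 K_{fg}(w)=\sum_nf_ng_nw^n=\frac1{1-w}+H_{fg}(w),
\end{equation}
where $H_{fg}$ is analytic in $q^2<|w|<q^{-2}$. In particular, $H_{fg}$ and
each of its derivatives are bounded on $q\le|w|\le1$.

Apply Proposition~\ref{prop:cov} to $a_n=f_nr^n/\sqrt{K_{ff}(r^2)}$ and
$b_n=g_nr^n/\sqrt{K_{gg}(r^2)}$. Then $W(a)=W_f(r)$, $W(b)=W_g(r)$, and
\begin{equation}\label{eq:rho}
 \rho=\frac{K_{fg}(w)}{\sqrt{K_{ff}(r^2)K_{gg}(r^2)}}.
\end{equation}
A subscript $0$ will refer to the pair $(G,G)$. For this pair,
$\mu_0=m(r)$ and
\begin{equation}\label{eq:disk}
 \rho_0=\frac\delta{1-w},\qquad
 A_0=B_0=\frac{w-r^2}{(1-w)^2}=O(1/\ell),\qquad
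 1-|\rho_0|^2=\frac{4r^2\sin^2(\theta/2)}{\ell^2}.
\end{equation}

Now consider any of the pairs. We have $K_{ff}(r^2)\ge1/(2\delta)$ and
$\sum n^2f_n^2r^{2n}=O(\delta^{-3})$. Hence
$\sigma_a,\sigma_b=O(\delta^{-1})$, and $\Phi=O(\delta^{-2})$. By
\eqref{eq:K}, the reciprocal of the denominator in \eqref{eq:rho} is
$\delta+O(\delta^2)$. Thus $\rho=\rho_0+O(\delta)$ and $D\rho=D\rho_0+O(1)$.
Taking $f=g$ and $\theta=0$ shows that $\mu_a=m(r)+O(1)$, which is the
assertion about the mean. It follows that
\begin{equation}\label{eq:AB}
 A=A_0+O(1),\qquad B=A_0+O(1),\qquad
 |\rho|^2-|\rho_0|^2=O(\delta^2/\ell).
\end{equation}

The definition \eqref{eq:Phi} gives the identity
\begin{equation}\label{eq:key}
 (1-|\rho_0|^2)(\Phi-\Phi_0)
 =\bigl(A\overline B-|A_0|^2\bigr)+\Phi\,\bigl(|\rho|^2-|\rho_0|^2\bigr).
\end{equation}
Both terms on the right are $O(1/\ell)$, while
$1-|\rho_0|^2\asymp\theta^2/\ell^2$. Therefore
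\begin{equation}\label{eq:min}
 |\Phi-\Phi_0|\le C\min\left\{\frac1{\delta^2},\
                          \frac{\delta+|\theta|}{\theta^2}\right\}.
\end{equation}
Use the first bound for $|\theta|\le\delta^{3/2}$ and the second elsewhere.
Integration gives
\[
 \Cov(W_f(r),W_g(r))=\Var M_+(r)+O(\delta^{-1/2})
\]
for every pair $(f,g)$. The main terms cancel in $\Var(W_F(r)-W_G(r))$.
\end{proof}

\subsection{Passage to the two counts}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
By the argument principle, $N_+(t)=W_F(t)-W_F(\sqrt q)$. The second term is
a fixed element of $L^2$, by Proposition~\ref{prop:cov}. Since
$v(t)\asymp(1-t^2)^{-1}$, Proposition~\ref{prop:compare} gives
\begin{equation}\label{eq:outer}
 \|N_+(t)-M_+(t)\|_2=O\bigl(v(t)^{1/4}\bigr).
\end{equation}
The relation $q^{n+1/2}c_n=c_{-n-1}$ shows that
\[
 \frac{\sqrt q}z\,F(q/z)=\sum_nc_n\xi_{-n-1}z^n.
\]
The left side has $N_-(s)$ zeros in $\sqrt q<|z|<q/s$. The right side is
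obtained from $F$ by the substitution $\xi_n\mapsto\xi_{-n-1}$, which
preserves the law of the coefficients and turns $G_+$ into $G_-$. Hence
\eqref{eq:outer} also gives
\begin{equation}\label{eq:inner}
 \|N_-(s)-M_-(q/s)\|_2=O\bigl(v(q/s)^{1/4}\bigr).
\end{equation}

The variables $M_-(q/s)$ and $M_+(t)$ are independent. By \eqref{eq:PV},
their standardizations converge jointly to $\mathcal N(0,I_2)$, whatever the
rates of $s$ and $t$. After division by $\sqrt{v(t)}$ and $\sqrt{v(q/s)}$,
the errors \eqref{eq:outer} and \eqref{eq:inner} tend to zero. This proves
the joint limit and, since the errors are measured in $L^2$, the variance
asymptotics. The estimates for the means follow from
$\E W_F(r)=m(r)+O(1)$ and the same substitution. Slutsky's theorem then
permits standardization by the exact means and variances.
\end{proof}

\section{The constant in the comparison}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
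First take $(f,g)=(F,G)$. By \eqref{eq:min}, the range $|\theta|>\delta$
contributes $O(\log(1/\delta))$ to $\int(\Phi-\Phi_0)\,d\theta$. In the
remaining range put $\theta=\delta^{3/2}u$. Then
$\delta^2|\Phi-\Phi_0|\le C\min\{1,u^{-2}\}$.

Fix $u\ne0$ and let $\delta\downarrow0$. We have $(1-w)/\delta\to1$, so
\eqref{eq:disk} and \eqref{eq:AB} give
\[
 A\overline B\sim|A_0|^2\sim u^2/\delta,\qquad1-|\rho_0|^2\sim\delta u^2.
\]
Since $H_{FF}(1)-2H_{FG}(1)=\beta_q$, formula \eqref{eq:rho} gives
\[
 \frac{|\rho|^2}{|\rho_0|^2}
 =\frac{|1+(1-w)H_{FG}(w)|^2}{1+\delta H_{FF}(r^2)}
 =1-\beta_q\delta+o(\delta).
\]
Thus $1-|\rho|^2\sim\delta(u^2+\beta_q)$. By dominated convergence,
\[
 \sqrt\delta\,\bigl\{\Cov(W_F(r),M_+(r))-v(r)\bigr\}\longrightarrow
 \frac1{2\pi}\int_\R\left(\frac{u^2}{u^2+\beta_q}-1\right)du
 =-\frac{\sqrt{\beta_q}}2.
\]

Next take $(f,g)=(F,F)$. Then $\rho=\chi\rho_0$, where
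\[
 \chi(\theta)=\frac{1+(1-w)H_{FF}(w)}{\delta K_{FF}(r^2)}.
\]
This function and its first two derivatives are bounded uniformly in $r$.
Also $\chi(0)=1$ and $|\chi|^2$ is even, so $|\chi|^2=1+O(\theta^2)$. From
$\mu_a=\mu_0+D\chi(0)$ we obtain
\[
 A=B=\chi A_0+\rho_0\{D\chi-D\chi(0)\,\chi\}
    =\chi A_0+O(\delta|\theta|/\ell).
\]
Since $|A_0|\le|\theta|/\ell^2$, it follows that
\[
 |A|^2-|A_0|^2
 =O\left(\frac{\theta^4}{\ell^4}+\frac{\delta\theta^2}{\ell^3}
          +\frac{\delta^2\theta^2}{\ell^2}\right),\qquad
 |\rho|^2-|\rho_0|^2=O\left(\frac{\delta^2\theta^2}{\ell^2}\right).
\]
The right side of \eqref{eq:key} is therefore $O(\theta^2/\ell^2)$. Hence
$\Phi-\Phi_0=O(1)$, and $\Var W_F(r)=v(r)+O(1)$. Expanding the variance of
$W_F(r)-M_+(r)$ gives the last assertion.
\end{proof}

\section{Annuli of vanishing width}\label{sec:thin}

\subsection{Loops with a smooth spectral profile}

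A \emph{profile} is a real Schwartz function $\alpha$ with
$\int\alpha^2=1$ and $\alpha(0)\ne0$. Put $k_n=h(n+\frac12)$ and $T=2\pi/h$.
For small $h$, the sequence $(\alpha(k_n))_n$ is admissible after
normalization in $\ell^2$. Denote the winding number of its loop by
$W_h(\alpha)$.

For two profiles, let
\[
 \rho_{\alpha\beta}(x)=\int_\R\alpha(k)\beta(k)e^{ikx}\,dk,\qquad
 \mu_\alpha=\int_\R k\,\alpha(k)^2\,dk.
\]
For $x\ne0$, the function $\alpha(k)e^{ikx}$ is not a constant multiple of a
real function of $k$, so $|\rho_{\alpha\beta}(x)|<1$. Define
$\Phi_{\alpha\beta}(x)$ by \eqref{eq:Phi}, using
$\rho_{\alpha\beta},\mu_\alpha,\mu_\beta$ and $D=-i\,d/dx$, and set
\[
 L(\alpha,\beta)=\frac1{2\pi}\int_\R\Phi_{\alpha\beta}(x)\,dx.
\]

\begin{lemma}\label{lem:L}
The function $L$ is finite and continuous in the Schwartz topology, and
$h\Cov(W_h(\alpha),W_h(\beta))\to L(\alpha,\beta)$ as $h\downarrow0$.
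\end{lemma}

\begin{proof}
Let $a,b$ be the normalized samples of $\alpha,\beta$, with integrand
$\Phi$. By Proposition~\ref{prop:cov},
\[
 h\Cov(W_h(\alpha),W_h(\beta))
 =\frac1{2\pi}\int_{-T/2}^{T/2}h^2\Phi(hx)\,dx.
\]
The function $h^2\Phi(hx)$ is the expression \eqref{eq:Phi} formed from
$\sum a_nb_ne^{ik_nx}$, $\sum k_na_n^2$ and $\sum k_nb_n^2$. Convergence of
Riemann sums shows that it tends to $\Phi_{\alpha\beta}(x)$ for $x\ne0$. Its
modulus is at most $h^2\sigma_a\sigma_b\le C$.

For a Schwartz function $\varphi$ and $0<|x|\le T/2$, summation by parts
gives
\[
 \Bigl|h\sum_n\varphi(k_n)e^{ik_nx}\Bigr|
 \le\frac{h\|\varphi'\|_1}{|1-e^{ihx}|}\le\frac{\pi\|\varphi'\|_1}{2|x|}.
\]
Apply this to $\alpha\beta$ and $k\alpha\beta$. For large $|x|$, the
numerator of $h^2\Phi(hx)$ is $O(x^{-2})$ and its denominator is at least
$1/2$. Thus $h^2|\Phi(hx)|\le C/(1+x^2)$ for small $h$, and dominated
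convergence gives the limit. The same bound passes to $\Phi_{\alpha\beta}$,
with $C$ uniform on bounded sets of profiles. A second application of
dominated convergence gives continuity.
\end{proof}

\begin{lemma}\label{lem:clt}
For finitely many profiles $\alpha_j$, the vector
$\sqrt h\,(W_h(\alpha_j)-\E W_h(\alpha_j))_j$ converges in law to a centered
Gaussian vector with covariances $L(\alpha_i,\alpha_j)$.
\end{lemma}

\begin{proof}
Put $Y_{h,j}(x)=\sqrt h\sum_n\alpha_j(k_n)\xi_ne^{ik_nx}$. Then
\begin{equation}\label{eq:long}
 W_h(\alpha_j)+\frac12
 =\frac1{2\pi}\int_0^T\operatorname{Im}\frac{Y_{h,j}'}{Y_{h,j}}\,dx,
\end{equation}
and Poisson summation gives
\begin{equation}\label{eq:poisson}
 \E Y_{h,i}(x'+x)\overline{Y_{h,j}(x')}
 =h\sum_n(\alpha_i\alpha_j)(k_n)e^{ik_nx}
 =\sum_{l\in\Z}(-1)^l\rho_{\alpha_i\alpha_j}(x+lT).
\end{equation}

Suppose first that the profiles have compactly supported Fourier transforms.
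Then, for some $R$, all $\rho_{\alpha_i\alpha_j}$ vanish outside $(-R,R)$.
Let $(Y_j)$ be the smooth stationary complex Gaussian process on $\R$ with
these covariances. It is $R$-dependent and does not involve $h$. By
\eqref{eq:poisson}, $(Y_{h,j})$ and $(Y_j)$ have the same law on every
interval of length $T-R$. Proposition~\ref{prop:cov}, applied with one small
$h$, shows that $\int_0^{R+1}|Y_j'/Y_j|\,dx\in L^2$.

Take a real linear combination of the integrals \eqref{eq:long} and cut it
at the integers. The first $\lfloor T-R\rfloor$ pieces have the law of an
initial segment of a fixed, strictly stationary, finitely dependent sequence
with finite variance. The rest is bounded in $L^2$. For such a sequence, the
centered $n$th partial sum divided by $\sqrt n$ converges to a normal law,
possibly degenerate, whose variance is the limit of the variances
\cite[Theorem~6.4.2]{BD}. Lemma~\ref{lem:L} and the Cram\'er--Wold theorem
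finish this case.

In general, multiply the Fourier transform of $\alpha_j$ by a wide, even,
smooth cutoff and renormalize. This gives profiles $\beta_j$ of the
preceding kind that tend to $\alpha_j$ in the Schwartz topology. By
Lemma~\ref{lem:L}, $L(\beta_i,\beta_j)\to L(\alpha_i,\alpha_j)$ and
\[
 \lim_{h\downarrow0}h\Var\bigl(W_h(\alpha_j)-W_h(\beta_j)\bigr)
 =L(\alpha_j,\alpha_j)-2L(\alpha_j,\beta_j)+L(\beta_j,\beta_j)
 \longrightarrow0.
\]
The limit theorem therefore passes from the $\beta_j$ to the $\alpha_j$.
\end{proof}

\subsection{The Szeg\H{o} profiles}

Euler's beta integral gives
\[
 \int_\R\frac{e^{-uk}}{1+e^{-2k}}\,dk=\frac\pi{2\sin(\pi u/2)},\qquad
 0<\operatorname{Re}u<2.
\]
Hence, for $0<y<1$,
\[
 \alpha_y(k)=\sqrt{\frac{2\sin\pi y}\pi}\,\frac{e^{-ky}}{\sqrt{1+e^{-2k}}}
\]
is a profile. When $q=e^{-h}$, its samples are proportional to
$c_ne^{-hny}$, so $W_h(\alpha_y)=W_{F_q}(e^{-hy})$. The same integral gives
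\begin{equation}\label{eq:strip}
 \rho_{\alpha_y\alpha_z}(x)
 =\frac{\sqrt{\sin\pi y\,\sin\pi z}}{\sin\frac\pi2(y+z-ix)},\qquad
 \mu_{\alpha_y}=\frac\pi2\cot\pi y.
\end{equation}

\begin{lemma}\label{lem:spectral}
For $y,z\in(0,1)$,
\[
 L(\alpha_y,\alpha_z)
 =\int_\R\Cov_{\nu_k}(\mathbf1_{(y,1)},\mathbf1_{(z,1)})\,dk-\frac12,
\]
and the integrand is nonnegative.
\end{lemma}

\begin{proof}
By symmetry, assume $y\ge z$. Put $d=y-z$, $p=y+z$, and
$\psi(u)=\frac12(1-\pi u\cot\pi u)$ for $|u|<1$, with $\psi(0)=0$. We
evaluate both sides.

Suppose first that $d>0$ and $p\ne1$. Substitute \eqref{eq:strip} into
\eqref{eq:Phi} and use
$|\sin\frac\pi2(p+ix)|^2-\sin\pi y\sin\pi z=|\sin\frac\pi2(d+ix)|^2$. This
gives
\begin{align*}
 \frac4{\pi^2}\Phi_{\alpha_y\alpha_z}(x)
 &=-\frac{\sin\frac\pi2(d+ix)}
   {\sin\frac\pi2(d-ix)\,\sin\frac\pi2(p-ix)\,\sin\frac\pi2(p+ix)}\\
 &=(\cot\pi y-\cot\pi z)\cot\tfrac\pi2(d-ix)
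   +(\cot\pi z-\cot\pi p)\cot\tfrac\pi2(p-ix)\\
 &\qquad+(\cot\pi y-\cot\pi p)\cot\tfrac\pi2(p+ix).
\end{align*}
The second equality follows from Liouville's theorem: both expressions have
period $2i$, have the same simple poles and residues, and vanish as
$\operatorname{Re}x\to\pm\infty$. Since $L$ is real and
\[
 \int_\R\operatorname{Re}\cot\tfrac\pi2(u\pm ix)\,dx
 =\int_\R\frac{\sin\pi u}{\cosh\pi x-\cos\pi u}\,dx=2(1-u),\qquad0<u<2,
\]
we obtain
\begin{align*}
 L(\alpha_y,\alpha_z)
 &=\frac\pi2\{(1-y)\cot\pi y-z\cot\pi z-(1-p)\cot\pi p\}\\
 &=\psi(1-y)+\psi(z)-\psi(1-p)-\tfrac12.
\end{align*}
By continuity, the last expression is also valid when $d=0$ or $p=1$.

On the other side, the covariance under $\nu_k$ equals
\[
 \nu_k((y,1))\,\nu_k((0,z))
 =\frac{e^{2k(1-y)}+e^{-2kz}-e^{2k(1-p)}-1}{4\sinh^2k}\ge0.
\]
The expansion $(4\sinh^2k)^{-1}=\sum_{n\ge1}ne^{-2n|k|}$ shows that
\[
 \int_\R\frac{\cosh2uk-1}{4\sinh^2k}\,dk
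 =\sum_{n\ge1}\frac{u^2}{n^2-u^2}=\psi(u),\qquad|u|<1.
\]
Taking the even part in $k$, we find that the covariance has integral
$\psi(1-y)+\psi(z)-\psi(1-p)$.
\end{proof}

\subsection{Passage to the band counts}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We have $N_{i,h}=W_h(\alpha_{d_i})-W_h(\alpha_{e_i})$ almost surely, and
$\mathbf1_{I_i}=\mathbf1_{(d_i,1)}-\mathbf1_{(e_i,1)}$ almost everywhere.
The constant $\frac12$ in Lemma~\ref{lem:spectral} cancels in these
differences. Lemmas~\ref{lem:L}--\ref{lem:spectral} thus give the finiteness
of $\Sigma$, the convergence of the covariances and the Gaussian limit.

For the means, let $\rho=\rho_{\alpha_y\alpha_y}$. By \eqref{eq:strip}, both
$\rho$ and $D\rho$ are $O(e^{-\pi|x|/2})$. Proposition~\ref{prop:cov} and
\eqref{eq:poisson} give
\[
 h\Bigl(\E W_h(\alpha_y)+\frac12\Bigr)
 =\frac{\sum_l(-1)^lD\rho(lT)}{\sum_l(-1)^l\rho(lT)}
 =\frac\pi2\cot\pi y+O(e^{-\pi^2/h}).
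\]
Subtracting the values at $d_i$ and $e_i$ gives the formula for
$\E N_{i,h}$.

Finally, for $g=\sum_i\gamma_i\mathbf1_{I_i}$ we have
$\gamma^{\mathsf T}\Sigma\gamma=\int_\R\Var_{\nu_k}(g)\,dk\ge0$. Each $\nu_k$
is equivalent to Lebesgue measure on $(0,1)$, and $g$ vanishes near $0$.
The integral is therefore zero exactly when $g=0$ almost everywhere. This
identifies the kernel and shows that $\Sigma_{ii}>0$. For disjoint
intervals, $\Sigma_{ij}=-\int_\R\nu_k(I_i)\nu_k(I_j)\,dk<0$.
\end{proof}

\end{document}
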